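# The index of the Dirac operator of an ungraded $d$-contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arveson proved that the curvature of a graded pure $d$-contraction of finite rank is, up to sign, the index of its Dirac operator $D$, without assuming that $D$ has closed range. He asked whether the grading is needed.

We prove the formula for circle actions with arbitrary nonnegative weights, including the trivial action, provided that $\ker D$ is finite dimensional and that the singular points fixed by the action form a set of dimension at most one. When that dimension is zero, the finiteness is automatic. For $d=2$ the formula holds without exception if infinite dimensions are allowed, and every finitely generated submodule is Fredholm. These results are sharp: for every $d\ge3$ there are examples in which $\ker D$ is finite dimensional and the formula is false.

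## Introduction

Let $T=(T_1,\dots,T_d)$ be a pure $d$-contraction of finite rank, with curvature invariant $K(T)$ and Dirac operator $D$. Arveson [3, Theorem B] showed that when $T$ is graded, $\ker D$ is finite dimensional and
$$(-1)^dK(T)=\dim\ker D_+-\dim\ker D_+^*. \tag{0.1}$$
He asked what happens without the grading, and noted that he knew of no example violating (0.1). Parrott [17] had settled the case $d=1$.

Gleason, Richter and Sundberg [12] proved (0.1) whenever $D$ is Fredholm. They also showed that $T-\lambda$ is Fredholm for all $\lambda$ in the ball outside a proper analytic subset, and that for $d\ge2$ it need not be Fredholm for every $\lambda$. Related work on the index and the curvature is in Fang [10]. Recently Bruce and Dor-On [7] and Ding, Fang and Tang [8], [9] proved the essential normality conjectures of [4]. It follows that $D$ is Fredholm whenever $T$ is defined by polynomial relations.

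These results leave two questions open. Is (0.1) true whenever its right side makes sense? And is $D$ Fredholm whenever $T$ is defined by finitely many relations, polynomial or not? We show that both answers are yes for $d=2$ (section 3, Theorem B and its corollary) and no for every $d\ge3$ (section 4, Theorem C).

The positive answers rest on Theorem A of section 2. It holds in every dimension and contains the theorems of Arveson and Parrott. Theorem C shows that its dimension bound cannot be raised.

The use of Cramer's rule below comes from [12]. Lemma 5 adapts an argument of Auslander and Buchsbaum [5]. In section 4 we add peak functions in directions orthogonal to a given map, a device from the work of Løw [14] and Forstnerič [11] on proper holomorphic embeddings. The results of [7], [8], [9] are not used.

## 1. Preliminaries: Koszul complexes and reduced homology

For a module $X$ over $\mathbb C[z_1,\dots,z_d]$, let $C_j(X)=X\otimes\Lambda^j\mathbb C^d$ be the homological Koszul complex. We write $\partial$ for its boundary, $h_j(X)$ for its homology, and $\varepsilon_1,\dots,\varepsilon_d$ for the basis of $\mathbb C^d$. The module $X$ is *acyclic* if every $h_j(X)$ is zero. It is of *finite type* if every $h_j(X)$ is finite dimensional, and then we put $\chi(X)=\sum(-1)^j\dim h_j(X)$. If two terms of a short exact sequence are of finite type, so is the third, and $\chi$ is additive.

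A complex of Hilbert spaces also has *reduced homology* $\bar h_j$, the cycles modulo the closure of the boundaries. Put $b_j=\dim\bar h_j$. If $T$ acts on $H$, the passage from cohomology to homology in [3, section 2] identifies $\bar h_j(H)$ with the $(d-j)$-forms in $\ker D$. Thus (0.1) says that
$$K(T)=\sum_j(-1)^jb_j(H).$$
An operator range of finite codimension is closed, so $D$ is Fredholm exactly when $H$ is of finite type.

For an integer $l\ge0$, and in any number of variables, let $A_l$ be the Hilbert space of power series in which the monomials are orthogonal and
$$\|z^\alpha\|_l^2=\frac{\alpha!\,l!}{(|\alpha|+l)!}.$$
The Drury–Arveson space $H^2$ on the unit ball $\mathbb B\subseteq\mathbb C^d$ is $A_0$. If the variables are divided into two groups, $z=(x,y)$, then
$$\Big\|\sum_\gamma y^\gamma f_\gamma(x)\Big\|_{H^2}^2=\sum_\gamma\frac{\gamma!}{|\gamma|!}\,\|f_\gamma\|_{|\gamma|}^2. \tag{1.1}$$
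For $f$ homogeneous of degree $n$,
$$\|\partial f/\partial z_i\|_l^2\le n(n+l)\|f\|_l^2. \tag{1.2}$$
The Koszul boundary is contraction with the Euler vector field. By Cartan's formula and (1.2), the exterior derivative divided by the total degree is a bounded contracting homotopy on the complement of the constants. Hence $h_0(A_l)=\mathbb C$ and $h_j(A_l)=0$ for $j>0$. The same holds for polynomials and for formal power series.

Let $F=H^2\otimes\mathbb C^r$ and let $M\subseteq F$ be a closed submodule. Put
$$M(\lambda)=\{f(\lambda):f\in M\},\qquad m=\max_{\lambda\in\mathbb B}\dim M(\lambda).$$
We use four known facts.

**(P1)** The coordinates act on $F/M$ as a pure $d$-contraction of rank at most $r$, and of rank $r$ if $M(0)=0$. Conversely, let $T$ be pure of rank $r$, with defect operator $\Delta$. Then $f\otimes\xi\mapsto f(T)\Delta\xi$ extends to a coisometry of $H^2\otimes\Delta H$ onto $H$, so that $H\cong F/M$ [1].

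**(P2)** $M$ is invariant under all multipliers of $H^2$, and the elements of $M$ whose entries are multipliers are dense in $M$ [2], [15].

**(P3)** The curvature of $F/M$ is $r-m$ [13].

**(P4)** A multiplier vanishing at $0$ has the form $\sum z_i\phi_i$ with multipliers $\phi_i$ [12].

For $H=F/M$, the space $\bigcap_i\ker(T_i-\lambda_i)^*$ has dimension $r-\dim M(\lambda)$. We define the *singular set* $Z(T)$ to be the set of $\lambda\in\mathbb B$ where this dimension exceeds its minimum.

Let $\Psi$ be an $r\times m$ matrix of multipliers whose columns lie in $M$, and let $\pi:\mathbb C^r\to\mathbb C^m$ be a coordinate projection. Put
$$\delta=\det(\pi\Psi),\qquad G=\Psi\,\operatorname{adj}(\pi\Psi)\,\pi,$$
with $\delta=1$ and $G=0$ if $m=0$. If $\delta\ne0$, then
$$GF\subseteq M,\qquad Gf=\delta f\quad(f\in M). \tag{1.3}$$
Indeed, where $\delta(\lambda)\ne0$ the columns of $\Psi(\lambda)$ span $M(\lambda)$, and $G\Psi=\delta\Psi$. By (P2), $Z(T)$ is the common zero set of the minors $\delta$. It is therefore a proper analytic subset of $\mathbb B$.

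Reduced homology has no long exact sequence in general. The next two lemmas take its place.

**Lemma 1.** *Let $0\to C'\to C\to C''\to0$ be an exact sequence of finite complexes of Hilbert spaces and bounded maps, where $C''$ has finite dimensional homology. Let $\kappa_j:h_j(C'')\to h_{j-1}(C')$ be the connecting map, and let $\bar\kappa_j$ be the induced map into $\bar h_{j-1}(C')$. Then there are exact sequences*
$$0\to\operatorname{coker}\bar\kappa_{j+1}\to\bar h_j(C)\to\ker\kappa_j\to0.$$

*Proof.* The boundaries of $C''$ are closed, so $h_j(C)\to h_j(C'')$ factors through $\bar h_j(C)$. By the algebraic long exact sequence, the resulting map has range $\ker\kappa_j$, and its kernel is the image of $\bar h_j(C')$. Also, the range of $\bar\kappa_{j+1}$ maps to zero in $\bar h_j(C)$.

Conversely, suppose that a cycle $x\in C'_j$ equals $\lim\partial y_n$ with $y_n\in C_{j+1}$. The images $y_n''$ in $C''$ satisfy $\partial y_n''\to0$. By the open mapping theorem we may alter $y_n$ by a null sequence so that $\partial y_n''=0$. Then $\partial y_n$ represents $\kappa_{j+1}[y_n'']$. So the reduced class of $x$ lies in the closure of the range of $\bar\kappa_{j+1}$. That range is finite dimensional, hence closed. ∎

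**Lemma 2.** *For $H=F/M$,*
$$b_0(H)=r-\dim M(0),\qquad b_1(H)=b_0(M)-\dim M(0),\qquad b_j(H)=b_{j-1}(M)\quad(j\ge2).$$

*Proof.* The first formula was noted above. For $j\ge1$ let
$$W=\{x\in C_j(F):\partial x\in C_{j-1}(M)\}.$$
The quotient map sends $W$ onto the $j$-cycles of $H$. The map $\partial$ sends $W$ onto the $(j-1)$-cycles of $M$ if $j\ge2$, and onto $\{f\in M:f(0)=0\}$ if $j=1$. Both surjections are open. Under each, the preimage of the boundaries is $C_j(M)+\partial C_{j+1}(F)$. The quotients by the closures of the boundaries are therefore isomorphic. ∎

## 2. The index formula: partially graded case

Let $w=(w_1,\dots,w_d)$ consist of nonnegative integers. We call $T$ *$w$-graded* if there is a strongly continuous unitary representation $U$ of the circle with
$$U_tT_iU_t^*=t^{w_i}T_i,\qquad t\in\mathbb T,\quad 1\le i\le d.$$
Every $T$ is $w$-graded for $w=0$. Let
$$E_w=\{z\in\mathbb C^d:z_i=0\text{ whenever }w_i>0\}.$$
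We write $e(T,w)$ for the dimension at the origin of the analytic set $Z(T)\cap E_w$, with $e(T,w)=0$ if $0\notin Z(T)$.

**Theorem A.** *Let $T$ be a $w$-graded pure $d$-contraction of finite rank.*

1. *If $e(T,w)=0$, then $\ker D$ is finite dimensional and (0.1) holds.*
2. *If $e(T,w)=1$ and $\ker D$ is finite dimensional, then (0.1) holds.*
3. *If $e(T,0)\le1$ and $\ker T_1\cap\dots\cap\ker T_d$ is finite dimensional, then $D$ is Fredholm.*

*Remark.* Arveson's theorem is the case $w=(1,\dots,1)$ of (1), where $E_w=\{0\}$. When $d=1$ the set $Z(T)$ is discrete, and we recover Parrott's result for pure contractions. The condition $e(T,w)\le1$ holds automatically if at most one weight is zero, or if $d=2$. In (3), the formula that follows from Fredholmness is due to [12]. What is new there is that the range of $D$ is automatically closed.

The proof needs some commutative algebra for modules that are not finitely generated. Call an algebra $R$ of holomorphic germs at $0\in\mathbb C^n$ *admissible* if it contains the polynomials and every element vanishing at $0$ lies in $\mathfrak m=\sum z_iR$. By iteration, every element vanishing to order $q$ then lies in $\mathfrak m^q$. An element $u\in1+\mathfrak m$ acts as the identity on the Koszul homology of any $R$-module, so inverting $u$ leaves that homology unchanged.

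**Lemma 3.** *Let $R$ be admissible, and suppose that the common zero set of $\delta_1,\dots,\delta_s\in R$ has dimension at most $e\le n$ at $0$. After a linear change of coordinates there are $q\ge1$ and $u\in1+\mathfrak m$ such that*
$$u\,\mathfrak m^q\subseteq J:=(\delta_1,\dots,\delta_s,z_1,\dots,z_e)R.$$

*Proof.* Choose coordinates in which the generators of $J$ have no common zero in a punctured neighborhood of $0$. By the analytic Nullstellensatz, for some $q$ every monomial of degree $q$ is a combination of these generators with holomorphic coefficients. Replacing the coefficients by their Taylor polynomials of degree $q$ gives $\mathfrak m^q\subseteq J+\mathfrak m^{q+1}$. Now apply Nakayama's lemma to the finitely generated module $(\mathfrak m^q+J)/J$. ∎

Write $\Gamma^j(X)$ for the local cohomology of a $\mathbb C[z_1,\dots,z_n]$-module $X$ with support at the origin. It is computed by the Čech complex of $z_1,\dots,z_n$, it vanishes for $j>n$, and it has long exact sequences. The following facts hold for arbitrary $X$ (see [6], [16]).

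**(L1)** $X$ is of finite type if and only if every $\Gamma^j(X)$ is Artinian. It is acyclic if and only if every $\Gamma^j(X)$ is zero.

**(L2)** $\Gamma^0(X)$ is Artinian if $h_n(X)=\{x:z_1x=\dots=z_nx=0\}$ is finite dimensional.

We recall the reasons. One has $h_{n-j}(X)=\operatorname{Ext}^j(\mathbb C,X)$. Applying $\Gamma^0$ to a minimal injective resolution of $X$ leaves, in degree $j$, exactly $\dim\operatorname{Ext}^j(\mathbb C,X)$ copies of the injective hull of $\mathbb C$, and this hull is Artinian. That gives (L2) and the forward implications in (L1). The converses follow from the spectral sequence $\operatorname{Ext}^i(\mathbb C,\Gamma^j(X))\Rightarrow\operatorname{Ext}^{i+j}(\mathbb C,X)$.

**Lemma 4.** *Let $R,\delta_i,e$ be as in Lemma 3. Let $N\subseteq X$ be $R$-modules, and suppose there are $R$-linear maps $G_i:X\to N$ with $G_i=\delta_i$ on $N$. If $X$ is of finite type, then $\Gamma^j(X/N)$ is Artinian for $j\ge e$. If $X$ is acyclic, then $\Gamma^j(X/N)=0$ for $j\ge e$.*

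*Proof.* First let $Y$ be an $R$-module annihilated by all the $\delta_i$. We claim that
$$\Gamma^j(Y)=0,\qquad j>e. \tag{2.1}$$
Every element of $\Gamma^j(Y)$ is annihilated by a power of $\mathfrak m$, so inverting the element $u$ of Lemma 3 does not change $\Gamma^j(Y)$. In $R[1/u]/(\delta_1,\dots,\delta_s)$ the ideals $(z_1,\dots,z_n)$ and $(z_1,\dots,z_e)$ have the same radical. Hence the Čech complex of $z_1,\dots,z_e$ computes the same cohomology, which proves (2.1).

We now argue by descending induction on $j$, for all pairs $(X,N)$ at once. There is nothing to prove for $j>n$.

Define $G:X^s\to N$ by $G(x_1,\dots,x_s)=\sum G_ix_i$, and let $N'=\ker G$. Let $\iota_i:X\to X^s$ be the inclusion of the $i$th summand, and put
$$G_i'=\delta_i-\iota_iG.$$
Then $GG_i'=\delta_iG-G_iG=0$, and $G_i'=\delta_i$ on $N'$. So $(X^s,N')$ satisfies the same hypotheses as $(X,N)$.

The cokernel of $G$ is annihilated by every $\delta_i$. For $j\ge e$, (2.1) therefore shows that $\Gamma^{j+1}(N)$ is a quotient of $\Gamma^{j+1}(X^s/N')$. By induction it is Artinian, respectively zero. The exact sequence
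$$\Gamma^j(X)\to\Gamma^j(X/N)\to\Gamma^{j+1}(N)$$
and (L1) complete the induction. ∎

**Lemma 5.** *Let $R$ be admissible in $d$ variables. If an $R$-module $Y$ of finite type is annihilated by a nonzero $\delta\in R$, then $\chi(Y)=0$.*

*Proof.* Apply Lemma 3 with $e=d-1$, and invert $u$. Let $Y_j$ be the Koszul homology of $Y$ with respect to $z_1,\dots,z_{d-1}$. It is annihilated by $J$, hence by $z_d^q$. There are exact sequences
$$0\to Y_j/z_dY_j\to h_j(Y)\to\ker(z_d|Y_{j-1})\to0.$$
Thus $z_d$ is nilpotent on $Y_j$ with finite dimensional cokernel, and so $Y_j$ is finite dimensional. The kernel and cokernel of $z_d$ on $Y_j$ then have equal dimension, and the alternating sum vanishes. ∎

*Proof of Theorem A.* The representation $U$ commutes with $\Delta$. Choose an orthonormal basis $\xi_1,\dots,\xi_r$ of $\Delta H$ with $U_t\xi_i=t^{a_i}\xi_i$, and give $z^\alpha\otimes\xi_i$ the weight $a_i+\sum_l w_l\alpha_l$. The coisometry of (P1) preserves weights. So $F$, $M$ and $H$ are orthogonal sums of weight spaces $F_k$, $M_k$ and $H_k=F_k/M_k$, which vanish for sufficiently negative $k$.

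Let $F^\circ,M^\circ,H^\circ$ be the algebraic sums of these weight spaces, and let $P$ be the corresponding subspace of $H^2$. Then $F^\circ=P^r$, and $P$ has the same Koszul homology as $H^2$.

Let $R$ consist of the finite sums of $w$-homogeneous multipliers, and let $R'$ consist of the multipliers of weight zero. Write $z=(z',z'')$, where $z'$ lists the variables of weight zero. Averaging over the circle shows that the homogeneous components of a multiplier are multipliers. By (P4), it follows that $R$ is admissible in the variables $z$ and that $R'$ is admissible in the variables $z'$.

For the same reason, $Z(T)$ is already defined by the minors $\delta$ of matrices $\Psi$ with homogeneous columns. Such a $\delta$ is homogeneous, and the corresponding $G$ raises weights by the weight of $\delta$. Minors of positive weight vanish on $E_w$. Hence the germ of $Z(T)\cap E_w$ is defined in $E_w$ by a finite, possibly empty, set of nonzero minors $\delta_1,\dots,\delta_s\in R'$. By (1.3) we have $R'$-linear maps
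$$G_i:F_k\to M_k,\qquad G_i=\delta_i\text{ on }M_k. \tag{2.2}$$
By (1.1), $F_k$ is a finite sum of spaces $A_l$ in the variables $z'$, so it is of finite type over $\mathbb C[z']$.

Finally, give $\varepsilon_i$ the weight $w_i$. The Koszul complex of $H$ is the orthogonal sum of its weight subcomplexes $C^{(k)}$, and that of $H^\circ$ is their algebraic sum. Therefore, if every $C^{(k)}$ has finite dimensional homology, then
$$b_j(H)=\sum_k\dim h_j(C^{(k)})=\dim h_j(H^\circ). \tag{2.3}$$

*Step 1: it suffices to show that $H^\circ$ is of finite type.* Suppose that it is. Then (2.3) applies, and $M^\circ$ is also of finite type. Choose $\Psi$ with homogeneous columns and $\delta\ne0$. The map $\Psi:P^m\to M^\circ$ is injective, and by (1.3) its cokernel is annihilated by $\delta$. Lemma 5 gives $\chi(M^\circ)=m$. So $\ker D$ is finite dimensional, and by (P3)
$$\sum_j(-1)^jb_j(H)=\chi(H^\circ)=r-m=K(T).$$

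*Step 2: proof of (2) and (3).* Let $e(T,w)\le1$, and apply Lemma 4 to (2.2). By (L1) and (L2), $H_k$ is of finite type over $\mathbb C[z']$ as soon as
$$S_k=\{x\in H_k:T_ix=0\text{ whenever }w_i=0\}$$
is finite dimensional. Taking $w=0$ and $U$ trivial, we obtain (3).

Now assume that $\ker D$ is finite dimensional. Suppose inductively that $H_l$ is of finite type over $\mathbb C[z']$ for all $l<k$. Filter $C^{(k)}$ by the number of exterior factors of positive weight. The lowest term $C'$ is the $z'$-Koszul complex of $H_k$. The other successive quotients are finite sums of shifted $z'$-Koszul complexes of spaces $H_l$ with $l<k$. So $C^{(k)}/C'$ has finite dimensional homology.

The reduced homology of $C^{(k)}$ is a summand of $\ker D$. By Lemma 1, the reduced homology of $C'$ is therefore finite dimensional. In top degree it is $S_k$, and the induction is complete.

It follows that every $C^{(k)}$ has finite dimensional homology. By (2.3), $H^\circ$ is of finite type, which proves (2).

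*Step 3: proof of (1).* Let $e(T,w)=0$ and put $\mathcal O=\mathbb C[[z']]$. Inside the vector formal power series, put $\hat F_k=\mathcal OF_k$ and $\hat M_k=\mathcal OM_k$. We claim that $\hat M_k/M_k$ is acyclic over $\mathbb C[z']$. If there are no variables of weight zero, it is the zero module.

In general, $F_k\subseteq\hat F_k$ induces an isomorphism on $z'$-homology, so $X=\hat F_k/F_k$ is acyclic. The matrices $G_i$ preserve $F_k$, map $\hat F_k$ into $\hat M_k$, and act as $\delta_i$ on $\hat M_k$. Apply Lemma 4 to $N=(\hat M_k+F_k)/F_k$. It shows that $X/N$ is acyclic, and hence so is $N$. Consider the exact sequence
$$0\to Y\to\hat M_k/M_k\to N\to0,\qquad Y=(\hat M_k\cap F_k)/M_k.$$
Since $\mathcal O=\mathbb C+(z')\mathcal O$, the middle term has $h_0=0$. Thus $h_0(Y)=0$, that is, $Y=\mathfrak mY$. By (2.2), every $\delta_i$ annihilates $Y$. Lemma 3 with $e=0$ now gives $uY=u\mathfrak m^qY=0$. So $Y$ is acyclic, and the claim follows.

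The algebraic sum $\hat M=\bigoplus\hat M_k$ is a submodule of the Noetherian module $\mathcal O[z'']^r$, so it is of finite type over $\mathbb C[z]$. The quotient $\hat M/M^\circ$ is acyclic with respect to $z'$, hence with respect to $z$. Therefore $M^\circ$ and $H^\circ$ are of finite type. ∎

## 3. The index formula in dimension two

For pairs of operators, neither a symmetry nor a finiteness hypothesis is needed.

**Theorem B.** *Let $T=(T_1,T_2)$ be any pure $2$-contraction of finite rank, realized on $H=F/M$. Then, with infinite values allowed,*
$$\dim\ker D_+=K(T)+\dim\ker D_+^*. \tag{3.1}$$
*Moreover, the following are equivalent.*

1. *$D$ is Fredholm.*
2. *$\ker T_1\cap\ker T_2$ is finite dimensional.*
3. *$M\ominus(z_1M+z_2M)$ is finite dimensional.*

**Corollary.** *Let $d=2$, and let $M$ be the closed submodule generated by finitely many arbitrary elements of $F$. Then $z_1M+z_2M$ is closed, both kernels in (3.1) are finite dimensional, and $T-\lambda$ is Fredholm for every $\lambda\in\mathbb B$.*

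*Proof of Corollary.* The projections of the generators span $M\ominus(z_1M+z_2M)$. So $H$, and with it $M$, is of finite type. This gives the first two assertions.

Let $\varphi$ be an automorphism of $\mathbb B$ with $\varphi(\lambda)=0$. The associated weighted composition unitary $V$ of $F$ normalizes the multiplier algebra and satisfies $Vz_iV^*=\varphi_i$. Thus $V^*M$ is finitely generated, and $\varphi(T)$ is Fredholm. We have $\varphi(z)=(1-\langle z,\lambda\rangle)^{-1}L(z-\lambda)$ for an invertible matrix $L$. Hence the Koszul complexes of $\varphi(T)$ and $T-\lambda$ are isomorphic. ∎

*Proof of Theorem B.* We have $\dim\ker D_+=b_0(H)+b_2(H)$ and $\dim\ker D_+^*=b_1(H)$. By Lemma 2, the first is finite exactly when (2) holds, and the second is finite exactly when (3) holds. In particular (1) implies (2) and (3). Since $e(T,0)\le1$, Theorem A shows that (2) implies both (1) and (3.1).

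It remains to prove that (3) implies (2). Once this is done, both sides of (3.1) are infinite whenever the three conditions fail.

Choose $\delta\ne0$ and $G$ as in (1.3). By Lemma 3, after a linear change of coordinates there are multipliers $u,\alpha,\beta$ and an integer $q\ge1$ with
$$uz_2^q=\alpha\delta+\beta z_1,\qquad u(0)=1. \tag{3.2}$$
Let $N$ be the closure of $z_1M+z_2^qM$, and put $W=M/N$. On $W$ we have $z_1=0$ and $z_2^q=0$. By (3), $W/\overline{z_2W}$ is finite dimensional. It maps with dense range into each $\overline{z_2^iW}/\overline{z_2^{i+1}W}$, so $W$ is finite dimensional. We will show that the map
$$\ker T_1\cap\ker T_2\to W,\qquad f+M\mapsto z_1f+N,$$
is injective.

Since $h_1(F)=0$, multiplication by $z_2$ is injective on $F/z_1F$, and so is multiplication by $z_2^q$. Hence the sequence
$$0\to F\to F\oplus F\to F,\qquad c\mapsto(z_2^qc,-z_1c),\quad(a,b)\mapsto z_1a+z_2^qb,$$
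is exact. In particular its first map is bounded below. The range of its second map has finite codimension, so it is closed.

Suppose that $z_1f,z_2f\in M$ and $z_1f=\lim(z_1a_n+z_2^qb_n)$ with $a_n,b_n\in M$. By the open mapping theorem there are $c_n\in F$ with
$$f-a_n-z_2^qc_n\to0,\qquad b_n-z_1c_n\to0. \tag{3.3}$$
The bounded module map $Q=\delta-G$ on $F$ annihilates $M$. Since $z_1Qf=Q(z_1f)=0$, it also annihilates $f$. Applying $Q$ to (3.3) gives $z_2^qQc_n\to0$ and $z_1Qc_n\to0$. Hence $Qc_n\to0$.

Let brackets denote classes in $H$. Since $Gc_n\in M$, we have shown that
$$\delta[c_n]\to0,\qquad z_1[c_n]\to0,\qquad z_2^q[c_n]\to[f].$$
By (3.2), $u[f]=0$. But $u[f]=[f]$ by (P4), so $[f]=0$. ∎

## 4. Failure of the index formula in dimensions three and higher

**Theorem C.** *Let $d\ge3$ and $a\ge1$. There is a pure $d$-contraction $T$ of rank $a+2$ such that $\ker D$ is finite dimensional and*
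$$K(T)=1,\qquad(-1)^d\big(\dim\ker D_+-\dim\ker D_+^*\big)=1-a.$$
*It acts on $F/M$, where $M$ is generated by $2a+1$ vector multipliers that are continuous on the closed ball. It is $w$-graded for $w=(0,0,1,\dots,1)$, and $e(T,w)=2$.*

*Remark.* The discrepancy comes from the difference between $\kappa$ and $\bar\kappa$ in Lemma 1. We construct a singly generated module $N$ that has the reduced homology of a free module, although $\sum z_iN$ is not closed. We then form an extension of $N$ for which $\kappa_1$ is injective and $\bar\kappa_1$ is zero.

Write $x=(z_1,z_2)$ and $y=(z_3,\dots,z_d)$. The norms $\|\cdot\|_l$ now refer to functions of $x$. They are unitarily invariant. For $l\ge2$ we have $\|g\|_l^2=\int|g|^2dv_l$, where $v_l$ is the probability measure on the ball of $\mathbb C^2$ with density proportional to $(1-|x|^2)^{l-2}$.

Fix an integer $s\ge0$ and put $k=12s+8$. As $n\to\infty$,
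$$\|z_1^n\|_k^2\asymp n^{-k},\qquad\|z_2z_1^n\|_k^2\asymp n^{-k-1},\qquad\int|x|^{2n}dv_k\asymp n^{1-k}. \tag{4.1}$$
For a scalar or vector power series $g(x)$ with homogeneous components $g_n$, put
$$\|g\|_*=\sum_n\|g_n\|_k.$$
The multiplier norm of a homogeneous polynomial is at most its $H^2$ norm, because multiplication in symmetric Fock space is a tensor product followed by a projection. So by (1.1), if $\|g\|_*<\infty$, then $z_3^kg$ is a multiplier of $H^2$ and is continuous on the closed ball.

We also use an elementary gradient estimate. A homogeneous polynomial of degree at most $n$ that is bounded by $1$ on the unit ball is bounded by $3$ on the ball of radius $1+1/n$. By Cauchy's estimate, its gradient is at most $3n$ on the unit ball.

**Lemma 6.** *For each $n\ge2$ there are a set $E$ of $n$ unit vectors in $\mathbb C^2$ and a homogeneous polynomial $p$ of degree $n$, with supremum $1$ on the ball, having the following properties.*

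1. *The circles $\mathbb T\zeta$, $\zeta\in E$, are at mutual distance at least $1/(3n)$.*
2. *$|p(x)|\le3n\operatorname{dist}(x,\mathbb C\zeta)$ for $|x|\le1$ and $\zeta\in E$.*
3. *If $p=z_1q_1+z_2q_2$ with $q_i$ homogeneous of degree $n-1$, then $\sum_i\sum_{\zeta\in E}|q_i(\zeta)|^2\ge1/(2n)$.*

*Proof.* The homogeneous polynomials of degree $n-1$ form a space of dimension $n$. Let $E$ be a set of Fekete points for it, that is, $n$ points of the sphere maximizing the modulus of the evaluation determinant. By maximality, the Lagrange polynomials $\ell_\zeta$ are bounded by $1$. Each $\ell_\zeta$ has modulus $1$ on $\mathbb T\zeta$ and vanishes on the other circles, so the gradient estimate gives (1).

By counting dimensions, there is a homogeneous $p$ of degree $n$ and supremum $1$ that vanishes on $E$. The gradient estimate gives (2). Lagrange interpolation gives
$$1\le\|q_1\|_\infty+\|q_2\|_\infty\le\sum_{i,\zeta}|q_i(\zeta)|,$$
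and (3) follows from the Schwarz inequality. ∎

**Lemma 7.** *On the open ball of $\mathbb C^2$ there are a holomorphic $\mathbb C^2$-valued function $f$ and a weight $\rho\ge1$, with $\rho(tx)=\rho(x)$ for $|t|=1$, together with homogeneous polynomials $p_j$ of degrees $2\le n_1<n_2<\cdots$ and a constant $c>0$, such that:*

1. *$\rho/2\le|f|^2\le2\rho$.*
2. *$\|f\|_*<\infty$, $\sum_j\|p_jf\|_*<\infty$, and $z_3^kf$ is of class $C^s$ on $\overline{\mathbb B}$.*
3. *If $p_j=z_1q_1+z_2q_2$ with $q_i$ homogeneous of degree $n_j-1$, then $\int(|q_1|^2+|q_2|^2)\rho\,dv_k\ge c$.*

*Proof.* We construct polynomial maps $f_j$ and continuous circle invariant weights $\rho_j\ge1$ satisfying
$$\rho_j/2<|f_j|^2<2\rho_j\quad\text{on the closed ball}. \tag{4.2}$$
Start with $f_0=(1,0)$ and $\rho_0=1$. Suppose that $g=f_{j-1}$ and $\rho_{j-1}$ have been found. Below, $n$ is a large integer, and $C_j$ denotes constants that depend on $k$ and on the earlier steps but not on $n$.

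Take $E$ and $p$ from Lemma 6, and put
$$\beta_\zeta(x)=B\langle x,\zeta\rangle^{n^6},\qquad B^2=n^{5k+4}.$$
For $\xi=(\xi_1,\xi_2)\in\mathbb C^2$ let $\xi^\perp=(-\bar\xi_2,\bar\xi_1)$. For $\zeta\in E$ write $g(\lambda\zeta)=\sum_ic_i\lambda^i$, and define $\tau_\zeta(\lambda)=\sum_ic_i^\perp\lambda^{-i}$. The coefficients $c_i$ are bounded independently of $\zeta$, and $\tau_\zeta(\lambda)=g(\lambda\zeta)^\perp$ for $|\lambda|=1$. Set
$$f_j=g+\sum_{\zeta\in E}\beta_\zeta\,\tau_\zeta(\langle x,\zeta\rangle),\qquad\rho_j=\rho_{j-1}\Big(1+\sum_{\zeta\in E}|\beta_\zeta|^2\Big),\qquad p_j=n^{(k-3)/2}p.$$
When $n^6\ge\deg g$, the map $f_j$ is a polynomial.

We first verify (4.2). Let $\Omega_\zeta$ be the part of the closed ball where $|\langle x,\zeta\rangle|>1-n^{-3}$. If $x\in\Omega_\zeta$ and $\omega$ is the phase of $\langle x,\zeta\rangle$, then $|x-\omega\zeta|^2<2n^{-3}$. By Lemma 6(1), the sets $\Omega_\zeta$ are disjoint for large $n$.

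Off $\Omega_\zeta$, both $\beta_\zeta$ and $\beta_\zeta\tau_\zeta$ are bounded by $C_jB\exp(-n^3/2)$. This tends to zero even after summing over $E$. On $\Omega_\zeta$, uniform continuity gives $\tau_\zeta(\langle x,\zeta\rangle)=g(x)^\perp+o(1)$, and so
$$f_j=g+\beta_\zeta\,g^\perp+o(1+|\beta_\zeta|)$$
uniformly there. Now $|g+\beta g^\perp|^2=|g|^2(1+|\beta|^2)$ and $|g|^2>1/2$. Hence
$$\frac{|f_j|^2}{|g|^2\big(1+\sum_\zeta|\beta_\zeta|^2\big)}\to1$$
uniformly on the closed ball as $n\to\infty$. By compactness, the strict inequalities (4.2) persist for large $n$.

Next come the upper estimates. By (4.1),
$$\|f_j-f_{j-1}\|_*\le C_j\,nB\,n^{-3k}=C_jn^{3-k/2}=C_jn^{-6s-1}. \tag{4.3}$$
The polynomial $z_3^k(f_j-f_{j-1})$ has degree at most $n^6+k$. Applying the gradient estimate $s$ times to its homogeneous components shows that its $C^s$ norm is at most $C_j/n$.

By Lemma 6(2) and (4.1),
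$$\int|p|^2\rho_j\,dv_k\le C_j\big(n^{1-k}+n\cdot n^2B^2n^{-6(k+1)}\big)=2C_jn^{1-k}.$$
The polynomial $pf_j$ has at most $2(\deg g+1)$ nonzero homogeneous components. Together with (4.2), this gives
$$\|p_jf_j\|_*\le C_j/n. \tag{4.4}$$

For the lower estimate, let $p_j=z_1q_1+z_2q_2$ with $q_i$ homogeneous of degree $n-1$. In unitary coordinates with $\zeta=(1,0)$, the coefficient of $z_1^{n^6+n-1}$ in $q_i\beta_\zeta$ is $Bq_i(\zeta)$. So (4.1) and Lemma 6(3) give
$$\sum_i\int|q_i|^2\rho_j\,dv_k\ge\sum_{i,\zeta}\|q_i\beta_\zeta\|_k^2\ge c\,B^2n^{-6k}\,n^{k-3}\,n^{-1}=c, \tag{4.5}$$
where $c>0$ depends only on $k$.

Now choose $n=n_j>n_{j-1}$ so large that (4.2) holds, that the $C^s$ norm above is at most $2^{-j}$, and that
$$\|p_jf_j\|_*\le2^{-j},\qquad\Big(1+\sum_{i<j}\|p_i\|_\infty\Big)\|f_j-f_{j-1}\|_*\le2^{-j}.$$
This is possible by (4.3) and (4.4). Let $f=\lim f_j$, and let $\rho$ be the increasing limit of the $\rho_j$. Then
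$$\|p_jf\|_*\le\|p_jf_j\|_*+\|p_j\|_\infty\sum_{i>j}\|f_i-f_{i-1}\|_*\le2^{1-j}.$$
This proves (2). Assertions (1) and (3) follow from (4.2) and (4.5). ∎

Let $\phi=z_3^kf$, and let $N$ be the closed submodule of $H^2\otimes\mathbb C^2$ that it generates. For $1\le t\le a$ put
$$g_t=\sum_{j\equiv t\ (\mathrm{mod}\ a)}p_j\phi\in N.$$

**Proposition.** *We have $b_0(N)=1$ and $b_j(N)=0$ for $j>0$. The vectors $g_1,\dots,g_a$ lie in the closure of $\sum z_iN$ and are linearly independent modulo $\sum z_iN$.*

*Proof.* For a polynomial $q=\sum y^\gamma q_\gamma(x)$, formula (1.1) gives
$$\|q\phi\|^2=\sum_\gamma c_\gamma\int|q_\gamma|^2|f|^2\,dv_{k+|\gamma|},$$
with $c_\gamma>0$ and $c_0=1$. Replacing $|f|^2$ by $\rho$ gives an equivalent Hilbert norm on $\mathbb C[z]$. Let $\mathcal G$ be the completion in this norm. Then $q\mapsto q\phi$ extends to a topological module isomorphism of $\mathcal G$ onto $N$.

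Since $\rho$ is circle invariant, polynomials of different bidegrees in $(x,y)$ are orthogonal in $\mathcal G$. The Koszul complex of $\mathcal G$ is therefore the orthogonal sum of the finite dimensional homogeneous parts of the Koszul complex of $\mathbb C[z]$. This gives the stated values of $b_j(N)$.

The partial sums of $g_t$ belong to $\sum z_iN$. Suppose that $\sum_t\lambda_tg_t$ corresponds to $\sum z_iu_i$ with $u_i\in\mathcal G$. Let $q_{ij}$ be the component of $u_i$ of bidegree $(n_j-1,0)$. By orthogonality, $q_{ij}\to0$ in $\mathcal G$ as $j\to\infty$. For $j\equiv t$ we have $\lambda_tp_j=z_1q_{1j}+z_2q_{2j}$. Lemma 7(3) now forces $\lambda_t=0$. ∎

*Proof of Theorem C.* Let $I=\{v\in H^2:v(0,y)=0\}$. The quotient $H^2/I$ is the Drury–Arveson space in the variables $y$, with $z_1,z_2$ acting as zero. Its homology has dimensions $1,2,1$ in degrees $0,1,2$ and vanishes in higher degrees. Hence
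$$\dim h_0(I)=2,\qquad\dim h_1(I)=1,\qquad h_j(I)=0\quad(j\ge2). \tag{4.6}$$

The series $g_t/z_3^k$ vanishes to second order at $x=0$ and has finite norm $\|\cdot\|_*$. Apply Euler's identity twice to each of its homogeneous components. By (1.2) we obtain
$$g_t=z_1\eta_{t1}+z_2\eta_{t2},\qquad\eta_{ti}=z_1\psi_{ti1}+z_2\psi_{ti2},$$
where each $\psi_{til}$ is $z_3^k$ times a series in $x$ of finite norm $\|\cdot\|_*$. In particular each $\psi_{til}$ is a multiplier, continuous on the closed ball.

For a polynomial $v\in I$, write $v=z_1v_1+z_2v_2$ with polynomials $v_i$, and define
$$\theta_t(v)=v_1\eta_{t2}-v_2\eta_{t1}+N\ \in\ (H^2\otimes\mathbb C^2)/N.$$
Two choices of $(v_1,v_2)$ differ by $(z_2q,-z_1q)$ for a polynomial $q$. The two representatives then differ by $qg_t\in N$. So $\theta_t$ is a well defined module map.

It is also bounded. To see this, take $v_i=\sum_{n\ge1}n^{-1}\partial v^{(n)}/\partial z_i$, where $v^{(n)}$ is the part of $v$ of degree $n$ in $x$. For $i,l\in\{1,2\}$, the map $v\mapsto z_lv_i$ sends distinct monomials to orthogonal vectors. With $n=\alpha_1+\alpha_2$, it multiplies $\|z^\alpha\|^2$ by $\alpha_i^2/n^2$ if $l=i$, and by $\alpha_i(\alpha_l+1)/n^2$ otherwise. Both factors are at most $1$. Since the $\psi_{til}$ are multipliers, $\theta_t$ extends to a bounded module map on $I$.

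Now define the closed submodule
$$M=\Big\{(u,v^1,\dots,v^a)\in(H^2\otimes\mathbb C^2)\oplus I^a:\ u+N=\sum_t\theta_t(v^t)\Big\}$$
of $F=H^2\otimes\mathbb C^{a+2}$, and let $T$ be the $d$-contraction on $H=F/M$. There is an exact sequence
$$0\to N\to M\to I^a\to0. \tag{4.7}$$
Let $\mathbf e_1,\dots,\mathbf e_a$ be the basis of $\mathbb C^a$. Then $M$ is generated by the multipliers
$$(\phi,0),\qquad\mu_{t1}=(\eta_{t2},z_1\mathbf e_t),\qquad\mu_{t2}=(-\eta_{t1},z_2\mathbf e_t),\qquad1\le t\le a,$$
and these satisfy
$$z_2\mu_{t1}-z_1\mu_{t2}=(g_t,0). \tag{4.8}$$

All the generators vanish at $0$, so $T$ has rank $a+2$. Let $\lambda\in\mathbb B$ with $\lambda_1\lambda_3\ne0$. Then $\phi(\lambda)\ne0$ and $g_t(\lambda)\in\mathbb C\phi(\lambda)$, so (4.8) gives $\dim M(\lambda)=a+1$. Such points are dense, so $m=a+1$. By (P3), $K(T)=1$.

Let $w=(0,0,1,\dots,1)$. Give the first two basis vectors of $\mathbb C^{a+2}$ weight $0$ and the others weight $k$. Then every generator has weight $k$, so $T$ is $w$-graded. On $E_w\cap\mathbb B$ we have $\dim M(\lambda)\le a$, so $e(T,w)=2$.

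It remains to compute the reduced homology. Consider the cycle $z_1\otimes\varepsilon_2-z_2\otimes\varepsilon_1$ in the $t$th copy of $I$. It lifts to $\mu_{t1}\otimes\varepsilon_2-\mu_{t2}\otimes\varepsilon_1$. By (4.8), the connecting map $\kappa_1$ of (4.7) sends its class to the class of $g_t$ in $h_0(N)$. By (4.6), $h_1(I^a)$ has dimension $a$. The Proposition therefore shows that $\kappa_1$ is injective and that $\bar\kappa_1=0$. Lemma 1 gives
$$b_0(M)=2a+1,\qquad b_j(M)=0\quad(j\ge1).$$
By Lemma 2,
$$b_0(H)=a+2,\qquad b_1(H)=2a+1,\qquad b_j(H)=0\quad(j\ge2).$$
Thus $\ker D$ has dimension $3a+3$, and $\sum(-1)^jb_j(H)=1-a$. ∎

**Concluding remarks.** Each change in the value of $e(T,w)$ from $0$ to $2$ costs part of Arveson's theorem. When $e=0$, all of it holds. When $e=1$, the formula survives but the finiteness of $\ker D$ does not: by Theorem B, the non-Fredholm pairs arising from [12] have infinite dimensional kernels. When $e=2$, the formula itself can fail, by an arbitrarily large amount.

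The Proposition also limits possible extensions of [7], [8], [9]. For $d\ge3$ and every finite $s$, it provides a single multiplier $\phi$ of class $C^s$ on the closed ball for which $(H^2\otimes\mathbb C^2)/N$ is not Fredholm. This quotient is not essentially normal either, since an essentially normal $d$-contraction of finite rank is Fredholm [4].

We do not know whether such a generator can be of class $C^\infty$. Nor do we know whether $D$ must have closed range in parts (1) and (2) of Theorem A when some, but not all, of the weights are zero.
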